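# A short proof of the Buium–Miller curvature theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buium and Miller computed the reduced Riemann tensor of the arithmetic Levi-Civita connection over a ramified $p$-adic ring. They deduced that its Lie characteristic class is nonzero for abelian Weil monoids and sufficiently general metrics. We obtain their curvature formula directly, by applying a Frobenius lift to each of the two equations that define the connection. By a separate argument, we show that in dimension at least two the characteristic class is nonzero for every Weil monoid, metric and torsion symbol.

## 1. Setting and results

### The connection

We use the setting of [2]. Let $p$ be an odd prime, and let $\mathcal O$ be the ring called $R_\pi$ there. It is a complete discrete valuation ring of characteristic zero, with uniformizer $\pi$ and residue field $\mathbf k=\overline{\mathbb F}_p$. Fix $P=p^c$ with $c\ge1$. A *lift of weight $r$* is a ring endomorphism that reduces modulo $\pi$ to the $P^r$-th power map.

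A *Weil monoid* of size $n$ is a set $\mathfrak D=\bigcup_{r\ge1}\mathfrak D_r$ of automorphisms of $\mathcal O$, closed under composition, such that $\mathfrak D_r$ consists of exactly $n$ lifts of weight $r$. Write $\mathfrak D_1=\{\phi_1,\dots,\phi_n\}$ and
$$
\delta_{ij}a=\frac{\phi_i\phi_j(a)-a^{P^2}}{\pi}\qquad(a\in\mathcal O).
$$

Let $x$ be an $n\times n$ matrix of indeterminates, and let $\mathcal A$ be the $\pi$-adic completion of $\mathcal O[x,\det(x)^{-1}]$. Maps act on matrices entrywise. We write $M^{(m)}$ for the matrix of $m$-th powers of the entries of $M$, and $e_1,\dots,e_n$ for the standard column vectors.

A *metric* is a symmetric matrix $q\in\mathrm{GL}_n(\mathcal O)$. Put $g=x^\top qx$. A *torsion symbol* is a family of column vectors $L_{jk}=-L_{kj}$ of length $n$, whose entries are restricted power series over $\mathcal O$ in an $n$-tuple of $n\times n$ matrix variables.

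The *Levi-Civita connection* is the unique tuple of weight-one lifts $\Phi_j$ on $\mathcal A$, extending the $\phi_j$, that satisfies the following equations. Writing $\Phi_jx=x^{(P)}\Lambda_j$, so that $\Lambda_j\equiv1\pmod\pi$, they are
$$
\Phi_jg=g^{(P)},\tag{M}
$$
$$
(\Lambda_j-1)e_k-(\Lambda_k-1)e_j=\pi L_{jk}(\Lambda_1,\dots,\Lambda_n).\tag{S}
$$
Existence and uniqueness are due to Buium and Miller [1]. We include a proof in §4.

When $\mathfrak D$ is abelian, the *reduced Riemann tensor* of [2] is
$$
\overline R_{ijkl}
=\Big(\tfrac1\pi\big([\Phi_i,\Phi_j]x\big)\big|_{x=1}\,e_k\Big)^{\!\top}q^{(P^2)}e_l \bmod \pi .
$$
The two additional terms in the general definition cancel because $\phi_i\phi_j=\phi_j\phi_i$.

### The characteristic class

Choose an ordering of $\mathfrak D_r$, a metric and a torsion symbol in each higher weight as well. The same construction extends each $X\in\mathfrak D$ to a lift $\nabla_X$ on $\mathcal A$, with $\nabla_{\phi_i}=\Phi_i$. Extend $\nabla$ linearly to $\mathfrak d=\mathbb Z[\mathfrak D]$.

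Let $\mathfrak l$ be the nonunital ring of operators generated by the $\nabla_X$, and let $\mathfrak n$ be the kernel of the restriction map $\mathfrak l\to\mathfrak d$. The *Lie characteristic class*
$$
\kappa_\nabla\in H^2_{\rm Lie}(\mathfrak d,\mathfrak n/\mathfrak n^2)
$$
is the class of the cocycle $(X,Y)\mapsto[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. It is the antisymmetrization of the Hochschild class of $(X,Y)\mapsto\nabla_X\nabla_Y-\nabla_{XY}$. The Hochschild class is therefore nonzero whenever $\kappa_\nabla$ is.

### Known results

The main results of Buium and Miller are the following formula and its consequence [2, Theorems 1.2 and 1.3, made precise in §3.8]. Unramified predecessors of the formula are due to Buium [3, 4].

**Theorem A.** *If $\mathfrak D$ is abelian and $L(1,\dots,1)=0$, then*
$$
\overline R_{ijkl}=-\tfrac12\big(\delta_{jl}q_{ik}-\delta_{jk}q_{il}-\delta_{il}q_{jk}+\delta_{ik}q_{jl}\big)\bmod\pi .
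$$

**Theorem B.** *Under the same hypotheses, $\kappa_\nabla\ne0$ whenever some $\overline R_{ijkl}\ne0$. For $n\ge2$ this holds for sufficiently general $q$. Precisely, write $q\equiv\zeta+\pi\eta\pmod{\pi^2}$, where $\zeta$ and $\eta$ have Teichmüller entries. Then it holds whenever $\eta\bmod\pi$ lies outside a certain proper linear subspace of the symmetric matrices.*

### What is new

**A direct proof of Theorem A.** The only earlier proof I know is that of [2]. Its final calculation rests on four preparatory results:

1. a representation of the lifts by semilinear matrices of size $n^2+1$, acting on a cotangent space [2, §§3.3–3.6];
2. a resulting expression for curvature in terms of Frobenius-twisted Christoffel symbols [2, §3.7];
3. a congruence for the Christoffel symbols [1, Theorem 3.30];
4. a composition law for $\pi$-derivations [1, Lemma 2.16], which removes the twists again.

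We apply $\Phi_i$ to (M) and (S) *before* solving them. This gives linear equations whose right-hand sides are already the quantities $\delta_{ij}q$. Steps 1, 2 and 4 disappear. From step 3 we keep only the one-line identity behind the classical Koszul formula. The whole proof is §2.

Theorem B follows in §3 by the degree argument of [2]. Sections 2–4 thus prove both theorems from the definitions, without using any result of [1] or [2].

**An unconditional form of Theorem B.** In §5, which is not needed for Theorems A and B, we prove the following.

**Theorem C.** *Let $n\ge2$. For every Weil monoid, abelian or not, and all metrics and torsion symbols, the $n^2$ operators $\Phi_i\Phi_j$ are distinct and $\kappa_\nabla\ne0$.*

## 2. Proof of Theorem A

We use the classical Koszul identity, which is checked by expanding its right-hand side:
$$
t_{jkl}=t_{kjl},\quad s_{jkl}:=t_{jkl}+t_{jlk}
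\quad\Longrightarrow\quad
2t_{jkl}=s_{jkl}+s_{kjl}-s_{ljk}.\tag{K}
$$

Since $\Phi_i\Phi_jx\equiv x^{(P^2)}\pmod\pi$, we may write
$$
(\Phi_i\Phi_jx)|_{x=1}=1+\pi U_{ij},\qquad
T_{ijkl}=(U_{ij}e_k)^\top q^{(P^2)}e_l\bmod\pi .
$$
By definition, $\overline R_{ijkl}=T_{ijkl}-T_{jikl}$.

**Apply $\Phi_i$ to (M).** We get $\Phi_i\Phi_jg=(\Phi_ig)^{(P)}=g^{(P^2)}$. At $x=1$ this reads
$$
(1+\pi U_{ij})^\top\big(q^{(P^2)}+\pi\,\delta_{ij}q\big)(1+\pi U_{ij})=q^{(P^2)} .
$$
The terms of first order in $\pi$ give
$$
T_{ijkl}+T_{ijlk}=-\delta_{ij}q_{kl}\quad\text{in }\mathbf k.\tag{1}
$$

**Apply $\Phi_i$ to (S).** The right-hand side of (S) is divisible by $\pi^2$, because every $\Lambda_j\equiv1\pmod\pi$ and $L(1,\dots,1)=0$. Multiplying (S) by $x^{(P)}$ therefore gives
$$
(\Phi_jx-x^{(P)})e_k\equiv(\Phi_kx-x^{(P)})e_j\pmod{\pi^2}.
$$
Elements congruent modulo $\pi$ have $P$-th powers congruent modulo $\pi^2$, so $\Phi_i(x^{(P)})\equiv x^{(P^2)}\pmod{\pi^2}$. Applying $\Phi_i$ to the display and setting $x=1$, we get $U_{ij}e_k\equiv U_{ik}e_j\pmod\pi$. Hence
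$$
T_{ijkl}=T_{ikjl}.\tag{2}
$$

For each fixed $i$, equations (1), (2) and (K) give
$$
-2T_{ijkl}=\delta_{ij}q_{kl}+\delta_{ik}q_{jl}-\delta_{il}q_{jk}\quad\text{in }\mathbf k.
$$
Interchange $i$ and $j$ and subtract. The first terms cancel because $\delta_{ij}=\delta_{ji}$, and Theorem A follows. ∎

## 3. Proof of Theorem B

The ring $\mathcal A$ is a domain of characteristic zero. By Dedekind's lemma, its distinct ring endomorphisms are linearly independent over $\mathbb Z$. In particular, $\mathfrak l$ is graded by weight. The map $\mathfrak l\to\mathfrak d$ is bijective in weight one, so $\mathfrak n$ lies in weights $\ge2$.

The next lemma is the degree argument of [2, §§2.3 and 3.5], stated for a linear combination of commutators.

**Lemma 1.** *Suppose that integers $m_{ij}$ satisfy*
$$
\sum m_{ij}[\phi_i,\phi_j]=0,\qquad Z:=\sum m_{ij}[\Phi_i,\Phi_j]\ne0 .
$$
*Then $\kappa_\nabla\ne0$.*

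*Proof.* Otherwise there is an additive map $f:\mathfrak d\to\mathfrak n/\mathfrak n^2$ such that
$$
[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\equiv[\nabla_X,f(Y)]-[\nabla_Y,f(X)]-f([X,Y])\pmod{\mathfrak n^2}.
$$
Take $(X,Y)=(\phi_i,\phi_j)$, multiply by $m_{ij}$ and sum. The terms involving $[X,Y]$ vanish. The left side becomes $Z$, which has weight two. The right side and $\mathfrak n^2$ lie in weights $\ge3$. Thus $Z=0$, a contradiction. ∎

If $\overline R_{ijkl}\ne0$, the lemma applies to $Z=[\Phi_i,\Phi_j]$ and gives $\kappa_\nabla\neq0$.

For the genericity statement, note that $\phi_i\phi_j$ raises Teichmüller representatives to the power $P^2$, and that $q^{(P^2)}\equiv\zeta^{(P^2)}\pmod{\pi^2}$. Hence
$$
\delta_{ij}q\equiv u_{ij}\,\eta^{(P^2)}\pmod\pi,\qquad u_{ij}=\phi_i\phi_j(\pi)/\pi\in\mathcal O^\times .
$$
Theorem A gives
$$
-2\overline R_{1212}=u_{22}\eta_{11}^{P^2}-2u_{12}\eta_{12}^{P^2}+u_{11}\eta_{22}^{P^2}\bmod\pi .
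$$
Since $\mathbf k$ is perfect, this is the $P^2$-th power of a nonzero linear form in $\eta\bmod\pi$. This proves Theorem B. ∎

**The reduced variants.** In [2, §3.8], the conclusions are also stated after letting the operators act on $\mathcal M/\mathcal M^2$, where $\mathcal M=(\pi,x-1)$. These follow in the same way.

If $\overline R_{ijkl}\neq0$, then $Z=[\Phi_i,\Phi_j]$ sends some entry of $x-1$ to $\pi h$ with $h\notin\mathcal M$. So does $\Phi_1Z$. Both operators are therefore nonzero on $\mathcal M/\mathcal M^2$. Thus $\mathfrak d$ acts nontrivially on $\mathfrak n/\mathfrak n^2$ and on its image in $\operatorname{End}(\mathcal M/\mathcal M^2)$. The reduced characteristic classes have coefficients in a module of such operators lying in weights $\ge2$. The proof of Lemma 1 applies unchanged to the reduced Lie class, so this class and the reduced Hochschild class are nonzero.

## 4. Existence and uniqueness of the connection

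This is Hensel's lemma combined with (K).

**Lemma 2.** *Let $S$ be a $\pi$-adically complete $\mathcal O$-algebra. Let $A_1,\dots,A_n,B\in\mathrm{GL}_n(S)$ be symmetric, with $A_i\equiv B\pmod\pi$. There is a unique tuple of matrices $\Lambda_i\equiv1\pmod\pi$ satisfying (S) and $\Lambda_i^\top A_i\Lambda_i=B$.*

*Proof.* Put $\Lambda_i=1+E_i$. We obtain a system $G(E)=0$ of $n\binom{n+1}2+n\binom n2=n^3$ restricted power series equations in $n^3$ unknowns. Modulo $\pi$, its constant term vanishes and its linear part is
$$
J(E)=\big((E_i^\top B+BE_i)_i,\ (E_ie_j-E_je_i)_{i<j}\big).
$$
If $J(E)=0$ over a residue field of $S$, then (K), applied to $t_{ijk}=(E_ie_j)^\top Be_k$, gives $E=0$. Hence $\det J$ is a unit.

The map $E\mapsto E-J^{-1}G(E)$ preserves $\pi S^{n^3}$. On this set it turns congruences modulo $\pi^r$ into congruences modulo $\pi^{r+1}$. It therefore has a unique fixed point there. ∎

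Now take
$$
S=\mathcal A,\qquad A_i=(x^{(P)})^\top\phi_i(q)\,x^{(P)},\qquad B=g^{(P)}.\tag{3}
$$
Weight-one lifts extending $\phi_i$ correspond bijectively to matrices $\Lambda_i\equiv1\pmod\pi$, and (M) says exactly that $\Lambda_i^\top A_i\Lambda_i=B$. The Levi-Civita connection thus exists and is unique. Replacing $P$ by $P^r$ treats weight $r$.

## 5. Proof of Theorem C

The tensor $\overline R$ can vanish, for example when $q=1$. We therefore keep $x$ variable and work modulo $p\pi$. Now $\mathfrak D$, $q$ and $L$ are arbitrary, and $A_i,B$ are as in (3).

Let $F$ be the lift on $\mathcal A$ that extends $\phi_1$ and has $Fx=x^{(P)}$. It is injective modulo $\pi$ and sends $\pi$ to a uniformizer, so it preserves $\pi$-adic order. Its image $F\mathcal A$ is a complete $\mathcal O$-subalgebra.

**Step 1: separate the part of $\Lambda_i$ defined over $F\mathcal A$.** Write
$$
B=B^0+pC,\qquad B^0=(x^{(P)})^\top q^{(P)}x^{(P)}.
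$$
The symmetric matrix $C$ has entries in $\mathcal O[x]$. For $P=p$, it occurs in Buium's unramified congruences [3].

Let $\Lambda^0$ be the solution given by Lemma 2 for the data $A_i,B^0$ over $F\mathcal A$. Uniqueness over $\mathcal A/p\mathcal A$ gives
$$
\Lambda_i=\Lambda_i^0+pH_i\tag{4}
$$
for matrices $H_i$ over $\mathcal A$. Subtract the two systems of equations and divide by $p$. Since $L(\Lambda)\equiv L(\Lambda^0)\pmod p$, we obtain
$$
H_i^\top B+BH_i\equiv C,\qquad H_ie_j\equiv H_je_i\pmod\pi .
$$
By (K), $2(H_i^\top B)_{jk}\equiv C_{jk}+C_{ik}-C_{ij}$. Consequently,
$$
2\big((H_i-H_j)^\top B\big)_{ij}\equiv2C_{ij}-C_{ii}-C_{jj}\pmod\pi .\tag{5}
$$

**Step 2: for $i\ne j$, the right side of (5) is not a $P$-th power in $\mathcal A/\pi\mathcal A$.** Put $w=qxe_j$ and $d=P/p$. Then
$$
pC_{ij}=\Big(\sum_mx_{mi}w_m\Big)^P-B^0_{ij}.
$$
View $C_{ij}$ as a polynomial in the $i$-th column of $x$. The coefficient of $x_{1i}^dx_{2i}^{P-d}$ is
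$$
\frac1p\binom Pd\,w_1^dw_2^{P-d}.
$$
This is nonzero modulo $\pi$, because $q$ is invertible and $\frac1p\binom Pd=\binom{P-1}{d-1}\equiv\pm1\pmod p$.

Thus $C_{ij}\bmod\pi$ contains a monomial that involves both columns $i$ and $j$ and has an exponent not divisible by $P$. This monomial does not occur in $C_{ii}$ or $C_{jj}$, each of which involves only one column. The right side of (5) is therefore not a $P$-th power in $\mathbf k[x]$. By unique factorization, it is not one in the fraction field either.

**Step 3: each $\Phi_a$ maps $F\mathcal A$ into the subring $\mathcal C=F^2\mathcal A+p\pi\mathcal A$.** First, $f^P\in F\mathcal A+p\mathcal A$ for every $f\in\mathcal A$. Indeed, modulo $p$ the $P$-th power map is a ring homomorphism that preserves the constants and agrees with $F$ on $x$, hence also on $\det(x)^{-1}$.

Let $z$ be an entry of $x$. By (4), $\Phi_az\equiv F(z+\pi f)\pmod p$ for some $f\in\mathcal A$. Hence
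$$
\Phi_aFz=(\Phi_az)^P\equiv F(z^P+\pi^Pf^P)\pmod{p\pi},
$$
which lies in $\mathcal C$ by the preceding paragraph.

So $\Phi_aFx\equiv F^2y\pmod{p\pi}$ for some matrix $y$ over $\mathcal A$. Reducing modulo $\pi$ shows that $y\equiv x\pmod\pi$. Thus $y$ is invertible, and $\Phi_aF(\det(x)^{-1})\in\mathcal C$ as well. The claim follows because $\mathcal O$, the entries of $x$ and $\det(x)^{-1}$ generate $\mathcal A/p\pi\mathcal A$.

**Step 4: the products are distinct.** Suppose $\Phi_a\Phi_i=\Phi_b\Phi_j$. By (4),
$$
\Phi_ix=x^{(P)}\Lambda_i^0+p\,x^{(P)}H_i,
$$
and the first summand has entries in $F\mathcal A$. By Step 3, the matrix
$$
\Phi_a\Phi_ix-p\,(x^{(P)}H_i)^{(P)}
$$
has entries in $\mathcal C$. The same holds with $(b,j)$ in place of $(a,i)$. Subtracting, we find that $ph^P\in\mathcal C$ for every entry $h$ of $x^{(P)}(H_i-H_j)$.

Write $ph^P\equiv F^2f\pmod{p\pi}$. Since $F$ preserves order, $p$ divides $f$. Then $h^P\equiv(f/p)^{P^2}\pmod\pi$, and so $h\equiv(f/p)^P\pmod\pi$.

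The $P$-th powers form a subring of $\mathcal A/\pi\mathcal A$, which also contains the entries of $(x^{(P)})^{-1}$ and of $B$. The left side of (5) is therefore a $P$-th power, and Step 2 forces $i=j$. Restricting $\Phi_a\Phi_i=\Phi_b\Phi_i$ to $\mathcal O$ now gives $a=b$.

**Step 5: the class is nonzero.** The commutators $[\phi_i,\phi_j]$ with $i<j$ always satisfy a nontrivial integer relation.

- If $n=2$, then $\mathfrak D_2=\{\phi_1^2,\phi_1\phi_2\}=\{\phi_1^2,\phi_2\phi_1\}$, so $[\phi_1,\phi_2]=0$.
- If $n\ge3$, these $\binom n2$ commutators lie in the group of integer combinations of $\mathfrak D_2$ with coefficient sum zero. That group has rank $n-1<\binom n2$.

By Step 4 and Dedekind's lemma, the commutators $[\Phi_i,\Phi_j]$ with $i<j$ are linearly independent. Lemma 1 gives $\kappa_\nabla\ne0$. ∎

**Remark.** Buium and Miller also define a class $\kappa_{\mathfrak D}$, using the free nonunital associative ring on $n$ generators in place of $\mathfrak l$. They prove that it is nonzero when two distinct $\phi_i$ commute, and they expect this for all $n\ge2$ [2, §2.3]. Lemma 1 and Step 5, with the free generators in place of the $\Phi_i$ and any graded linear section in place of $\nabla$, confirm this expectation.
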